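# Zero-automatic queues with any boundary condition, and a matrix product theorem for local buffers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dao-Thi and Mairesse computed the stationary law of a zero-automatic queue on a plain monoid, for Poisson arrivals and one specially tuned boundary condition. They left the other boundary conditions open. We compute the law for all of them, and we allow renewal arrivals and free products of arbitrary countable monoids. The law is a product of commuting nonnegative matrices, and the known product form is its Perron component. We then prove that a matrix product form holds for every buffer that is rewritten locally at both ends, provided service never lengthens it. This proviso cannot be dropped.

## 1. Known results and what is new

In a zero-automatic queue, an arriving customer joins the buffer, merges with the last customer, or cancels that customer, according to the law of a monoid. The server removes customers from the other end.

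Dao-Thi and Mairesse [1] consider *plain* monoids, that is, free products of a finitely generated free monoid, a finitely generated free group and finitely many finite monoids. Arrivals are Poisson of rate $\lambda$, and services are exponential of rate $\mu$. They prove the following [1, Proposition 4.2 and Theorems 5.7, 5.8, 5.10].

- The queue is ergodic if and only if $\lambda\gamma<\mu$, where $\gamma$ is the drift of the underlying random walk.
- In that case exactly one boundary condition in their family gives their product form, and for it the output is Poisson.

For the other boundary conditions the stationary law exists, but "we do not know how to compute it exactly" [1, Remark 5.9]. In particular, [1] does not solve the natural model in which a customer who finds the buffer empty simply enters. The sequel [2] treats product-form networks of these queues. To my knowledge, [1] remains the best result for a single queue.

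Matrix formulas are known for two neighbouring classes of models. In tree-structured chains all changes occur at one end of the word (Yeung and Sengupta [3]). In the FIFO queues solved by the age process, customers do not rewrite one another (Sengupta [4], He [5]). Recurrence criteria for random strings are given in [6, 7].

This paper proves three results.

1. **Theorem A** solves the problem left open in [1]. It also extends the scalar product form to renewal arrivals and to infinite factors, and the Poisson output theorem to infinite factors. For every boundary condition, it shows that the scalar product form is correct on long words, up to a constant factor and a uniform, exponentially small relative error.
2. **Theorem B** gives a matrix product form with no algebraic assumption. It allows any interaction range, class-dependent phase-type service, and arbitrary boundary rules.
3. **Proposition C** shows that Theorem B fails if both ends may lengthen the word.

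For plain monoids with Poisson arrivals, parts (a) and (c) of Theorem A are due to [1], as is a version of the uniqueness in (e). Our proofs do not use these results.

## 2. Statements

Words have the back of the buffer on the left and the front on the right. The empty word is $\varnothing$. Interarrival times are i.i.d. copies of a random variable $\tau>0$ with finite mean $1/\lambda$. Service epochs form an independent Poisson process of rate $\mu$. The number of service epochs between two arrivals has generating function
$$A(s)=\sum_{k\ge0}p_ks^k=\mathbb E\,e^{-\mu(1-s)\tau}.$$
All $p_k$ are positive, and $A'(1)=\mu/\lambda$.

Let the stochastic matrices $\mathbf B$ and $\mathbf F$ describe one arrival and one service epoch. The content seen by successive arrivals is a Markov chain with kernel $\mathbf BA(\mathbf F)$. *Stationary law* refers to this chain.

For Poisson arrivals, $A(s)=\lambda/(\lambda+\mu-\mu s)$. The equation $\pi=\pi\mathbf BA(\mathbf F)$ is then equivalent to
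$$\pi\,[\lambda(\mathbf B-\mathrm{Id})+\mu(\mathbf F-\mathrm{Id})]=0,$$
so $\pi$ is also the stationary law in continuous time.

### 2.1 Zero-automatic queues

Let $X$ be a free product of finitely many factors. Each factor is of one of three kinds and contributes *blocks* of letters:

- a nontrivial countable monoid contributes one block, the set of its non-identity elements;
- a free monoid $\{a\}^*$ contributes the block $\{a\}$;
- a free group $\mathbb F(a)$ contributes the two blocks $\{a\}$ and $\{a^{-1}\}$.

We assume that there are at least two factors, or a single factor of the second kind. This includes all the plain triples of [1].

Let $I$ be the finite set of blocks, $\Sigma$ their union, and $[a]$ the block of $a$. Write $a\sim b$ unless $a,b$ lie in the same block of the first kind, or are the two inverse generators of a factor of the third kind. This relation is symmetric and depends only on the blocks, so we also use it for blocks. The graph $(I,\sim)$ is connected, and every block has a neighbour.

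The elements of $X$ are the *normal words* $a_n\cdots a_1$, those with $a_{k+1}\sim a_k$ for all $k$. They are the states of the queue. Customer classes are i.i.d., independent of the arrival and service epochs, with a law $\nu$ that charges every block.

Suppose that a customer $b$ finds a nonempty word with leftmost letter $a$. If $b\sim a$, then $b$ is prepended. Otherwise $a$ is replaced by $b*a$, or is erased if $b*a=1$. A service epoch erases the rightmost letter, if there is one.

A *boundary condition* is a nonzero row vector $\alpha\in[0,1]^I$: a customer $b$ who finds the buffer empty enters with probability $\alpha_{[b]}$. The boundary conditions of [1, Definition 3.1] are
$$\alpha_i=\sum_{a\sim i}r(a),\qquad r\text{ a probability on }\Sigma.$$
The natural one is $\alpha=(1,\dots,1)$.

Let $Y_n=\xi_n*\cdots*\xi_1$, with the $\xi_k$ i.i.d. of law $\nu$. By Kingman's theorem, $|Y_n|/n$ converges almost surely and in $L^1$ to a constant $\gamma$. Put
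$$m(c,a)=\nu\{b:b*c=a\},\qquad \kappa(c)=\nu\{b:b*c=1\}.$$
Consider the following system for $I\times I$ matrices $(Q_a)_{a\in\Sigma}$:
$$
\begin{aligned}
Q_a&=A(R)\Big(\nu(a)\,\mathrm{Id}+\sum_c m(c,a)Q_c+\sum_{c\sim a}\kappa(c)Q_cQ_a\Big),\\
R(i,j)&=\sum_{a\sim j}Q_a(i,[a]).
\end{aligned}\tag{1}
$$
The right side is monotone. Iteration from $Q=0$ therefore increases to the least solution with entries in $[0,\infty]$, where $0\cdot\infty=0$. We use this solution, which does not depend on $\alpha$. Let $e_i$ be the coordinate column vectors and set $h=\sum_aQ_ae_{[a]}$.

**Theorem A.** *The entries of $R$ and $h$ are finite and strictly positive. Let $\rho$ be the spectral radius of $R$.*

**(a)** *For every $\alpha$, a stationary law $\pi_\alpha$ exists if and only if $\rho<1$, and this holds if and only if $\lambda\gamma<\mu$. The law is then unique.*

*Assume from now on that $\lambda\gamma<\mu$.*

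**(b)** *The matrices $Q_a$ are finite and commute. For every $\alpha$ and every nonempty normal word,*
$$\boxed{\ \pi_\alpha(a_n\cdots a_1)=\pi_\alpha(\varnothing)\;\alpha\,Q_{a_n}\cdots Q_{a_1}e_{[a_1]}\ }\tag{2}$$
*where $\pi_\alpha(\varnothing)^{-1}=1+\alpha(\mathrm{Id}-R)^{-1}h$. The probability of length $n\ge1$ is $\pi_\alpha(\varnothing)\,\alpha R^{n-1}h$. If $\Sigma$ is finite and arrivals are Poisson, these probabilities are algebraic over the field generated by $\lambda,\mu$, the $\nu(a)$ and the $\alpha_i$.*

**(c)** *Let $x$ be the left Perron vector of $R$, normalized by $xh=\rho$. Then $r(a)=xQ_ae_{[a]}/\rho$ is a probability on $\Sigma$, and $x_i=\sum_{a\sim i}r(a)$. With $q(a)=r(a)/x_{[a]}$,*
$$\pi_x(a_n\cdots a_1)=(1-\rho)\rho^nq(a_n)\cdots q(a_2)r(a_1).$$
*For Poisson arrivals and $\alpha=x$, the stationary departures form a Poisson process of rate $\rho\mu$, whose past is independent of the present content.*

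**(d)** *There is $\theta<1$ such that, for every $\alpha$, there are constants $c_\alpha,C_\alpha>0$ with*
$$|\pi_\alpha(u)-c_\alpha\pi_x(u)|\le C_\alpha\theta^{|u|}\pi_x(u)\qquad\text{for all }u.$$

**(e)** *The law $\pi_\alpha$ has the form $f(a_n)\cdots f(a_2)g(a_1)$ on nonempty words, for some scalar functions $f,g$, if and only if $\alpha$ is proportional to $x$. The quasi-reversibility identity*
$$\sum_c\pi_\alpha(uc)=k\,\pi_\alpha(u)\quad\text{for all normal }u\tag{3}$$
*holds for some constant $k$ if and only if $\alpha=x$. The sum is over letters $c$ for which $uc$ is normal.*

For instance, $2\times2$ matrices suffice for a free product of any two countable groups.

### 2.2 Local buffers

Now let $\Sigma$ be any finite alphabet. Stochastic matrices $\mathbf B,\mathbf F$ on $\Sigma^*$ form a *local buffer of range $d\ge1$* if the following two conditions hold.

**(L1)** $\mathbf F$ never increases the length, and $\mathbf B$ increases it by at most $d$.

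**(L2)** Let $|x|=|y|=d$ and let $v$ be any word. Then $\mathbf B$ turns $xvy$ into $x'vy$, where $x'$ has a law $b(x,\cdot)$ depending only on $x$. Likewise, $\mathbf F$ turns $xvy$ into $xvy'$, where $y'$ has a law $f(y,\cdot)$ depending only on $y$.

On words shorter than $2d$, only (L1) is required.

**Theorem B.** *Let $\pi$ be a stationary law of a local buffer, carried by one recurrent class. There are a row vector $\ell$, square matrices $(M_a)_{a\in\Sigma}$ and a column vector $\omega$, all finite-dimensional with entries in $[0,\infty)$, such that*
$$\pi(a_n\cdots a_1)=\ell M_{a_n}\cdots M_{a_1}\omega\qquad\text{for every word.}\tag{4}$$
*In particular, the queue length has a rational generating function.*

This covers all the zero-automatic pairs of [1, Section 6], as well as non-associative merging, bounded batches and several servers. It also covers Markovian arrival processes and class-dependent phase-type services: uniformize, and store each phase as an extra letter at the corresponding end.

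**Proposition C.** *If $\mathbf F$ may lengthen words by one letter, the conclusion of Theorem B can fail. This happens for a two-letter alphabet with Poisson arrivals, even if complex matrices are allowed in (4).*

## 3. A commutator lemma

Arrivals and services commute on long words, so their commutator has finite rank. We use this to replace the service operator by a finite matrix. That finite commutator rank passes to inverses is the displacement-rank principle of [8]. Substituting a matrix into a scalar transform is in the spirit of [4].

Matrix entries and power series coefficients lie in $[0,\infty]$, so Tonelli's theorem justifies all rearrangements.

**Lemma 1.** *Let $W$ be countable and $I$ finite. Let $B,F$ be nonnegative $W\times W$ matrices. Let $E,V,T$ be nonnegative matrices of sizes $I\times W$, $W\times I$ and $I\times I$, such that*
$$BF=FB+VE,\qquad EF=TE.\tag{5}$$
*Define the formal series*
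$$G(z)=\sum_{n\ge0}z^{n+1}E\,(A(F)B)^nA(F),\qquad R(z)=T+G(z)V,\qquad Z(z)=zA(R(z)).$$
*Then, both as formal series and at $z=1$,*
$$GF=RG,\qquad G=\sum_{m\ge0}Z^{m+1}EB^m.\tag{6}$$

*Proof.* Put $P=A(F)B$ and $H=\sum_nz^nEP^n$, so that $G=zHA(F)$. By (5), $PF=FP+A(F)VE$. By induction,
$$P^nF=FP^n+\sum_{k+l=n-1}P^kA(F)VEP^l.$$
Multiply on the left by $z^nE$ and sum over $n$. This gives
$$HF=TH+GVH=RH.$$
Hence $GF=RG$. It also follows that $HF^k=R^kH$ for all $k$, so $G=ZH$. Therefore
$$H=E+zHP=E+GB=E+ZHB.$$
Iterating, $H=\sum_{m<N}Z^mEB^m+Z^NHB^N$. The last term is divisible by $z^N$, which proves (6) for formal series. Evaluation at $z=1$ preserves sums and products of nonnegative series. ∎

## 4. Proof of Theorem A

### Step 1: the commutator

Let $W$ be the set of nonempty normal words, and let $B,F$ be the restrictions of $\mathbf B,\mathbf F$ to $W\times W$. Thus mass is lost when the buffer empties. For a one-letter word $a$, set
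$$E(i,a)=\nu(a)\mathbf 1_{\{[a]=i\}},\qquad V(a,j)=\mathbf 1_{\{a\sim j\}}.$$
Let $E$ and $V$ vanish on longer words.

If $|u|\ge2$, an arrival and a service act on different letters, so $BF(u,\cdot)=FB(u,\cdot)$. This includes a cancellation in a word of length two, where both orders lose the mass. For a one-letter word $a$,
$$FB(a,\cdot)=0,\qquad BF(a,\cdot)=\sum_{b\sim a}\nu(b)\delta_b.$$
Also $EF=0$. So (5) holds with $T=0$.

Take $G,R,Z$ from Lemma 1, at $z=1$ unless $z$ is shown. Step 2 will show that this $R$ is the one in (1). Write $G_u$ for the column of $G$ indexed by $u$. By the definition of $G$, the number $\alpha G_u$ is the expected number of visits to $u$ during an excursion from $\varnothing$.

### Step 2: factorization

Define the scalar series
$$\psi_a(t)=\sum_{m\ge0}t^{m+1}(EB^m)([a],a).$$
Its coefficients lie in $[0,1]$. We claim that
$$\sum_{m\ge0}t^{m+1}(EB^m)(i,a_n\cdots a_1)=\mathbf 1_{\{i=[a_1]\}}\prod_{k=1}^n\psi_{a_k}(t).\tag{7}$$

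Under $B$, the letter at a given position from the right stays in its block until it is erased. This proves (7) for $n=1$.

For $n\ge2$, cut a path at its last visit to length $n-1$. The word at that moment is $a_{n-1}\cdots a_1$, since these letters do not change afterwards. The next step prepends a letter $b\in[a_n]$, with weight $\nu(b)$. Every such $b$ is allowed, because $a_n\sim a_{n-1}$. After the fixed suffix is removed, the rest of the path is an arbitrary $B$-path from $b$ to $a_n$. The part after the cut thus contributes $\psi_{a_n}(t)$, and (7) follows by induction.

A last step into the one-letter word $a$ is either a merge from a word $c$ or a cancellation from a word $ca$. By (7),
$$\psi_a=t\Big(\nu(a)+\sum_cm(c,a)\psi_c+\sum_{c\sim a}\kappa(c)\psi_c\psi_a\Big).\tag{8}$$

Set $Q_a(z)=\psi_a(Z(z))$. These matrices commute, and (6) and (7) give
$$G_{a_n\cdots a_1}(z)=Q_{a_n}(z)\cdots Q_{a_1}(z)e_{[a_1]}.\tag{9}$$
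By (8), (9) and $R(z)=G(z)V$, the family $Q(z)$ solves (1) with $A(R)$ replaced by $zA(R)$.

Because of the factor $z$, two families that agree modulo $z^N$ have images under this system that agree modulo $z^{N+1}$. Its iterates from $0$ therefore increase coefficientwise to $Q(z)$. Put $z=1$ and use monotone convergence. Then $Q(1)$ is the least solution of (1), and the two definitions of $R$ agree.

### Step 3: the stationary law

We have $h=\sum_aG_a$. From a one-letter word the chain moves to $\varnothing$ with probability at least $p_2$. Hence $R(i,j)\le h_i\le1/p_2$.

Given blocks $i$ and $l$, choose a path from $i$ to $l$ in $(I,\sim)$. With positive probability, customers arrive from the successive blocks of this path with no service in between, and then all but the last are served. So $\sum_{a\in l}G(i,a)>0$. Since every block has a neighbour, $R$ and $h$ are strictly positive.

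The identity $GF^{n-1}=R^{n-1}G$, summed over one-letter words, gives
$$\sum_{|u|=n}G_u=R^{n-1}h.\tag{10}$$
The mean return time to $\varnothing$ is therefore $1+\sum_{n\ge1}\alpha R^{n-1}h$. By the Perron–Frobenius theorem it is finite exactly when $\rho<1$. Every state leads to $\varnothing$, so this is the condition for a stationary law to exist, and that law is unique.

Suppose $\rho<1$. The cycle formula gives $\pi_\alpha(u)=\pi_\alpha(\varnothing)\alpha G_u$. The matrix $Z=A(R)$ has spectral radius $A(\rho)<1$, so $Q_a=\psi_a(Z)$ is finite. With (9) and (10), this proves the formulas in (b).

For algebraicity, replace $A(R)$ in (1) by an unknown matrix $Z$ and add the equation $(\lambda+\mu)Z=\lambda\,\mathrm{Id}+\mu RZ$. Any nonnegative solution of this polynomial system satisfies $Z\ge A(R)$, so it dominates all the iterates of (1). Our solution is thus the least nonnegative real solution of the polynomial system. This property defines it by a first-order formula over the parameters. By Tarski–Seidenberg, its coordinates are algebraic over them.

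### Step 4: stability

It remains for (a) to show that $\rho<1$ if and only if $\lambda\gamma<\mu$. Let $K_n$ be the number of service epochs in $n$ interarrival times, so $\mathbb EK_n=n\mu/\lambda$.

*Suppose $\lambda\gamma<\mu$.* Fix $n$ with $\mathbb E|Y_n|<n\mu/\lambda$, and start from a word $u$. In $n$ steps the length grows by at most $n$. On the event $K_n+n<|u|$, arrivals and services act on disjoint parts of $u$. The length then changes by
$$|Y_n*u|-|u|-K_n\le|Y_n|-K_n.$$
By dominated convergence there are $L,\varepsilon>0$ such that the expected $n$-step change is at most $-\varepsilon$ whenever $|u|>L$.

From any word with $|u|\le L$, the chain is at $\varnothing$ after $n$ steps with probability at least $p_{L+n}$. So for large $M$, the function $|u|+M\mathbf 1_{\{u\ne\varnothing\}}$ has $n$-step drift at most $-\varepsilon$ at every $u\neq\varnothing$. By Foster's criterion the mean return time to $\varnothing$ is finite. Hence $\rho<1$.

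*Suppose $\rho<1$.* We may assume $\gamma>0$. Then $(Y_m)$ is transient, so the event
$$\Omega=\{Y_m\ne1\text{ for all }m\ge1\}$$
has positive probability. Let $x>0$ be a left Perron vector of $R$ and take $s\in(\rho,1)$. By (6) and (10),
$$\sum_{m\ge0}A(\rho)^{m+1}\sum_u(xEB^m)(u)\,s^{-|u|}=xh\sum_{n\ge1}\rho^{n-1}s^{-n}<\infty.$$
Since $xE\ge(\min_ix_i)\,\nu$, it follows that
$$\mathbb E\Big[\mathbf 1_\Omega\sum_{m\ge1}A(\rho)^ms^{-|Y_m|}\Big]<\infty.$$
As $|Y_m|/m\to\gamma$ almost surely, this forces $A(\rho)\le s^\gamma$. Let $s\downarrow\rho$ and apply the strict Jensen inequality:
$$\rho^{\mu/\lambda}<\mathbb E\rho^{K_1}=A(\rho)\le\rho^\gamma.$$
Thus $\gamma<\mu/\lambda$, and (a) is proved.

### Step 5: the Perron component

Normalize $xh=\rho$, so that $r(a)=xG_a/\rho$ is a probability. From $R=GV$,
$$\rho x_j=(xR)_j=\sum_{a\sim j}xG_a=\rho\sum_{a\sim j}r(a).$$
In particular $x$ is a boundary condition, and (b) gives $\pi_x(\varnothing)=1-\rho$.

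Put $\varphi_a(s)=\psi_a(A(s))$ and $y_a=\varphi_a(\rho)$. The function $\varphi_a$ is analytic for $|s|<1$, and $Q_a=\varphi_a(R)$. Hence $xQ_a=y_ax$. This gives $\rho r(a)=y_ax_{[a]}$, that is, $y_a=\rho q(a)$. Substituting in (2) yields the product form in (c).

For $\alpha=x$, identity (3) holds with $k=\rho$. For nonempty $u$ it is $xGF=\rho xG$, and for $u=\varnothing$ it is $xh=\rho$.

For Poisson arrivals we conclude by the classical time-reversal argument, as in [1]. In the reversed stationary process, reversed services occur in state $u$ at rate
$$\mu\sum_c\pi_x(uc)/\pi_x(u)=\mu\rho.$$
This rate is constant. So reversed services form a Poisson process whose future is independent of the present state. Reversing time again proves (c).

### Step 6: long words

Let $v>0$ be the right Perron vector with $xv=1$. Since $R$ is strictly positive, we can choose $\rho'\in(0,\rho)$ larger than the modulus of every other eigenvalue. Put $\theta=A(\rho')/A(\rho)<1$.

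Each $\psi_a$ has nonnegative coefficients and no constant term. Therefore, for every $a$ and $|s|=\rho'$,
$$|\varphi_a(s)|\le\psi_a(A(\rho'))\le\theta y_a.$$
For $u=a_n\cdots a_1$ put $\varphi_u=\prod_k\varphi_{a_k}$. The holomorphic functional calculus gives
$$Q_{a_n}\cdots Q_{a_1}=\varphi_u(\rho)\,vx+\frac1{2\pi \mathrm i}\oint_{|s|=\rho'}\varphi_u(s)(s\,\mathrm{Id}-R)^{-1}ds.$$
The integral has norm at most $C\theta^n\varphi_u(\rho)$, with $C$ independent of $u$. Moreover $\pi_x(u)=(1-\rho)\varphi_u(\rho)x_{[a_1]}$ and $\min_ix_i>0$. So (d) follows from (2), with
$$c_\alpha=\pi_\alpha(\varnothing)\,\alpha v/(1-\rho).$$

### Step 7: the converse statements

Since $EF=0$, we have $G=p_0E+GBA(F)$. The rows of $G$ are summable, and those of $E$ are linearly independent. So for a real row vector $w$,
$$wG=0\ \Longrightarrow\ w=0.\tag{11}$$

If $\alpha$ is proportional to $x$, then (2) is a scalar product form. Conversely, suppose that $\pi_\alpha$ has the form stated in (e).

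Call a letter $a$ *live* if $y_a>0$. Every block contains a live letter. If $a$ is not live, then $Q_a=0$, so both $\pi_\alpha$ and $\pi_x$ vanish on words containing $a$. On nonempty normal words of live letters, put $D=\pi_\alpha/\pi_x$. Then
$$D(au)=D(u)f(a)/y_a.$$
By (d), $D(u)\to c_\alpha>0$ uniformly as $|u|\to\infty$. Taking $u$ long shows that $f(a)=y_a$ for live $a$. Thus $D(u)$ depends only on the rightmost letter of $u$. Taking $u$ long again gives $D\equiv c_\alpha$. Hence $\alpha G$ is proportional to $xG$, and (11) shows that $\alpha$ is proportional to $x$.

Finally, suppose that (3) holds. For nonempty words it reads $\alpha RG=k\alpha G$, so $\alpha R=k\alpha$ by (11). A nonnegative eigenvector of a positive matrix is a Perron vector. So $k=\rho$ and $\alpha$ is proportional to $x$. At $u=\varnothing$, (3) gives $\alpha h=\rho$, whence $\alpha=x$. ∎

### An example

Take $X=\{a\}^*\star\langle b\mid b^2=b\rangle$, one of the examples of [1]. Let $\nu(a)=\nu(b)=1/2$, let arrivals be Poisson, and let $\lambda=\mu=1$. Then $\gamma=3/4$, so the queue is stable. Equation (8) gives
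$$\varphi_a(s)=\frac1{4-2s},\qquad\varphi_b(s)=\frac1{3-2s}.$$
By (1), a left eigenvector $w$ of $R$ with eigenvalue $\sigma$ satisfies
$$\sigma w_a=\varphi_a(\sigma)w_a+\varphi_b(\sigma)w_b,\qquad \sigma w_b=\varphi_a(\sigma)w_a.$$
Eliminating $w$ and removing the factor $\sigma-1$ gives $4\sigma^3-10\sigma^2+4\sigma+1=0$. The two distinct eigenvalues of $R$ are therefore the two roots in $(-1,1)$, namely $\sigma_1\approx0.7647$ and $\sigma_2\approx-0.1715$.

Put $w^{(k)}=(1,\varphi_a(\sigma_k)/\sigma_k)$. The natural boundary condition decomposes as $(1,1)=c_1w^{(1)}+c_2w^{(2)}$, with $c_1\approx1.2514$ and $c_2=1-c_1$. For a normal word $u$ with $|u|_a$ letters $a$, $|u|_b$ letters $b$, and rightmost letter $a_1$,
$$\pi(u)=\pi(\varnothing)\sum_{k=1}^2c_k\,\varphi_a(\sigma_k)^{|u|_a}\,\varphi_b(\sigma_k)^{|u|_b}\,w^{(k)}_{a_1}.$$

## 5. Proof of Theorem B

Conditions (L1) and (L2) remain true when $d$ is increased. So we may assume that $\pi(u_0)>0$ for some word $u_0$ with $|u_0|<2d$. Put
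$$W=\{u:|u|\ge2d\},\qquad I=\{u:2d\le|u|<3d\}.$$
Let $B,F$ be the restrictions of $\mathbf B,\mathbf F$ to $W\times W$. Let $E(s,u)=\mathbf 1_{\{s=u\}}$ for $s\in I$ and $u\in W$.

### Step 1: the commutator

Since $F$ never lengthens words, $EF=TE$, where $T$ is the restriction of $F$ to $I\times I$.

Let $u=xvy$ with $|x|=|y|=d$. By (L2),
$$BF(u,\cdot)=\sum_{x',y'}b(x,x')f(y,y')\,\mathbf 1_{\{|x'vy'|\ge2d\}}\,\delta_{x'vy'}.$$
The intermediate word $x'vy$ lies in $W$ automatically, because $|y'|\le|y|$.

The row $FB(u,\cdot)$ is the same sum with the extra restriction $|xvy'|\ge2d$. Thus $BF-FB$ is nonnegative. Each term of the difference has $|xvy'|<2d$, and hence $|x'vy'|<3d$. So the difference vanishes outside the columns indexed by $I$. It therefore equals $VE$ with $V\ge0$, and Lemma 1 applies.

### Step 2: reduction to $G$

For $s\in I$ put $\eta(s)=\sum_{|u|<2d}\pi(u)\mathbf B(u,s)$. A subscript $W$ denotes restriction to $W$. By (L1) and stationarity,
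$$(\pi\mathbf B)_W=\eta E+\pi_WB,\qquad \pi_W=(\pi\mathbf B)_WA(F).$$
Iterating,
$$\pi_W=\sum_{n<N}\eta EA(F)(BA(F))^n+\pi_W(BA(F))^N.$$
The mass of the last term is at most the probability that the stationary chain avoids $u_0$ for $N$ steps. This tends to $0$ by recurrence. So (6) gives
$$\pi_W=\eta G=\sum_{m\ge0}\eta Z^{m+1}EB^m.\tag{12}$$

### Step 3: last exits

Only the back of the buffer moves in (12). We can therefore use a last-exit decomposition, as is standard for tree-structured chains [3].

For $u\in W$, let $g_u(t)$ be the column vector indexed by $I$ with entries
$$g_{s,u}(t)=\sum_{m\ge0}t^{m+1}B^m(s,u).$$
For $a\in\Sigma$, define an $I\times I$ matrix of series by
$$\Lambda_a(s,s')=\mathbf 1_{\{s=s'a\}}+\sum_{|v|=2d}g_{s,v}(t)B(v,s'a).$$
We claim that
$$g_{ua}=\Lambda_ag_u\qquad(u\in W).\tag{13}$$

Cut a $B$-path from $s$ to $ua$ just after its last visit to length $2d$, or at time $0$ if there is no such visit. The word at the cut has length between $2d+1$ and $3d$. From then on all words have length at least $2d+1$, and the rightmost letter never changes. So the word at the cut is $s'a$ for some $s'\in I$.

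The part of the path before the cut is counted by $\Lambda_a(s,s')$. By (L2), erasing the rightmost letter is a weight-preserving bijection from the possible parts after the cut to the $B$-paths from $s'$ to $u$. This proves (13).

### Step 4: assembling the matrices

Substitute $t=Z$ in every entry of $\Lambda_a$ and $g_v$. This gives finite-size block matrices $\widehat\Lambda_a$ and $\widehat g_v$ with entries in $[0,\infty]$. Substitution preserves sums and products. So for $|v|=2d$ and $k\ge0$, (12) and (13) give
$$\pi(va_k\cdots a_1)=\sum_{s\in I}(e_s^{\mathsf T}\otimes\eta)\,\widehat\Lambda_{a_1}\cdots\widehat\Lambda_{a_k}\,\widehat g_v\,e_s.\tag{14}$$
Here $e_s^{\mathsf T}\otimes\eta$ is the block row vector with $\eta$ in block $s$ and zeros elsewhere. After transposition, each summand has the form (4) as a function of $a_k\cdots a_1$.

A function has the form (4) exactly when it is the total weight of the paths spelling a word in a finite weighted automaton. Take an automaton for each pair $(v,s)$ in (14), and precede it by a chain of edges spelling $v$. Add a separate chain of weight $\pi(u)$ for each word $u$ shorter than $2d$. The disjoint union of these automata computes $\pi$ on all words.

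So far the weights lie in $[0,\infty]$. Since $\pi$ is finite, every path with an infinite factor also has a zero factor, counting the initial and final weights. Replacing all infinite weights by $0$ therefore changes no path weight. This proves (4).

The generating function of the length is $\ell\,(\mathrm{Id}-z\sum_aM_a)^{-1}\omega$ near $z=0$, which is rational. ∎

## 6. Proof of Proposition C

Fix $k>1$. In continuous time, prepend $a$ at rate $1$ and append $b$ at rate $1$. At each end, erase a letter at rate $k$ if there is one. After uniformization, this satisfies (L1) and (L2) except that $\mathbf F$ may lengthen the word.

The length is an $M/M/1$ queue with rates $2$ and $2k$. So there is a unique stationary law $\pi$, carried by the words $a^mb^n$. The pair $(m,n)$ is a case of the coupled processors of Fayolle and Iasnogorodski [9]. We use the group of the walk, in the manner of [10].

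Let $\Phi(x,y)=\sum\pi(a^mb^n)x^my^n$. By symmetry, $\Phi(x,0)=\Phi(0,x)=:f(x)$. Put $\xi=1/x-1$ and $\zeta=1/y-1$. When one of $m,n$ is zero, both deletions act on the other. The balance equations therefore give
$$\big(x+y-2+k\xi+k\zeta\big)\Phi(x,y)=k(\xi+\zeta)f(0)-k(\xi-\zeta)\big(f(x)-f(y)\big).\tag{15}$$

Suppose that (4) holds. Then
$$\Phi(x,y)=\ell(\mathrm{Id}-xM_a)^{-1}(\mathrm{Id}-yM_b)^{-1}\omega$$
is rational, with poles only on finitely many horizontal and vertical lines. Equation (15) is then an identity of rational functions. Its left side vanishes, away from these lines, on the complex curve
$$\mathcal C:\quad x+k/x+y+k/y=2+2k.$$
Hence at all but finitely many points of $\mathcal C$,
$$f(x)-f(y)=f(0)J(x,y),\qquad J(x,y)=\frac{2xy-x-y}{x-y}.$$

The curve is invariant under $x\mapsto k/x$ and under $y\mapsto k/y$. Sum the last identity over an orbit with alternating signs. The left sides cancel, and $f(0)=\pi(\varnothing)>0$. So at all but finitely many points of $\mathcal C$,
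$$0=J(x,y)+J\Big(\frac kx,\frac ky\Big)-J\Big(\frac kx,y\Big)-J\Big(x,\frac ky\Big)=\frac{2(x^2-k)(y^2-k)}{(x-y)(xy-k)}.$$
But $\mathcal C$ is infinite and has only finitely many points with $x^2=k$ or $y^2=k$. This is a contradiction. ∎

## References

1. T.-H. Dao-Thi and J. Mairesse, Zero-automatic queues and product form, *Adv. Appl. Probab.* 39 (2007), 429–461. Numbering follows arXiv:0707.3449.
2. T.-H. Dao-Thi and J. Mairesse, Zero-automatic networks, *Discrete Event Dyn. Syst.* 18 (2008).
3. R. W. Yeung and B. Sengupta, Matrix product-form solutions for Markov chains with a tree structure, *Adv. Appl. Probab.* 26 (1994).
4. B. Sengupta, Markov processes whose steady state distribution is matrix-exponential with an application to the GI/PH/1 queue, *Adv. Appl. Probab.* 21 (1989).
5. Q.-M. He, Analysis of a continuous time SM[K]/PH[K]/1/FCFS queue: age process, sojourn times, and queue lengths, *J. Syst. Sci. Complex.* 25 (2012), 133–155.
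6. A. S. Gairat, V. A. Malyshev, M. V. Men'shikov and K. D. Pelikh, Classification of Markov chains describing the evolution of random strings, *Russian Math. Surveys* 50 (1995), 237–255.
7. A. Gajrat, V. Malyshev and A. Zamyatin, Two-sided evolution of a random chain, *Markov Process. Related Fields* 1 (1995).
8. T. Kailath, S.-Y. Kung and M. Morf, Displacement ranks of matrices and linear equations, *J. Math. Anal. Appl.* 68 (1979).
9. G. Fayolle and R. Iasnogorodski, Two coupled processors: the reduction to a Riemann–Hilbert problem, *Z. Wahrsch. Verw. Gebiete* 47 (1979).
10. G. Fayolle, R. Iasnogorodski and V. Malyshev, *Random Walks in the Quarter-Plane*, Springer, 1999.
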